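# The central limit theorem under stationarity and $N$-tuplewise independence: a dichotomy and a sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradley and Pruss showed that no finite order of independence forces a strictly stationary sequence to obey the Central Limit Theorem. We prove that this phenomenon characterizes polynomial growth. On every finitely generated amenable group not of polynomial growth, each strictly stationary, 4-tuplewise independent field with finite variance obeys the theorem along every Følner sequence. Summability of the covariances and fourth cumulants also suffices. On every infinite group of polynomial growth there are counterexamples for all $N$. On $\mathbf Z^d$ we determine how far from normal a stationary, $N$-tuplewise independent field can be: the exact order is $N^{-(2d+1)/4}$. For sequences this is $N^{-3/4}$, and it is attained by finite-state Bernoulli sequences.

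*AMS Subject Classification.* 60F05, 60G10, 60G60, 20F69.

## 1. Introduction and main results

Let $G$ be an infinite, finitely generated group with identity $e$. A real random field $X=(X_g,\ g\in G)$ is "strictly stationary" if $(X_{hg},\ g\in G)$ has the law of $X$ for each $h\in G$. It is "$N$-tuplewise independent" if any $N$ of its coordinates are independent. Nonempty finite sets $F_n\subset G$ form a "Følner sequence" if $|hF_n\triangle F_n|/|F_n|\to0$ for each $h\in G$, and $G$ is "amenable" if it has such a sequence. Random sequences are the case $G=\mathbf Z$.

Janson [14] showed that the Central Limit Theorem (CLT) can fail for stationary, pairwise independent sequences. Bradley [6, 7] gave a triplewise independent counterexample, Pruss [19] gave nonstationary ones for every $N$, and Bradley and Pruss [9] gave stationary ones for every $N$. Weakley [21] made these mixing in the ergodic-theoretic sense. Bradley [8] constructed a finite-state Bernoulli counterexample for $N=5$ and left the case $N\ge6$ open. Examples with explicit limit laws are given in [2, 20].

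The positive results known to us need more. Some assume a strong mixing condition; see [8, Section 1] for sequences and [1] for amenable groups. Others control correlations of all orders, as in [5].

It might therefore seem that stationarity adds nothing to independence of finite order. We show that it adds a great deal, in an amount governed by the growth of $G$.

We use the following notation. $B(r)$ is the ball of radius $r$ about $e$ for a fixed word metric. The group has "polynomial growth" if $|B(r)|$ is bounded by a polynomial in $r$. By theorems of Wolf and Gromov [13], this holds if and only if $G$ is virtually nilpotent. Put $S(F):=\sum_{g\in F}X_g$. Let $Z$ be a $N(0,1)$ variable, with distribution function $\Phi$. A law $\nu$ on $\mathbf R$ is "standard" if it has mean $0$ and variance $1$. Let $\mathcal S(N,\nu)$ be the set of laws of strictly stationary, $N$-tuplewise independent fields with marginal $\nu$. Finally, with cum denoting the joint cumulant, consider the condition

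$$EX_e=0,\quad EX_e^4<\infty,\quad \sum_{a\in G}|EX_eX_a|<\infty,\quad \sum_{a,b,c\in G}|\mathrm{cum}(X_e,X_a,X_b,X_c)|<\infty. \tag{1.1}$$

**Theorem 1.1.** *For an infinite, finitely generated amenable group $G$, the following are equivalent.*

*(A) $G$ does not have polynomial growth.*

*(B) For every strictly stationary field satisfying (1.1), and every Følner sequence with $\mathrm{Var}\,S(F_n)/|F_n|\to\sigma^2$, one has $S(F_n)/|F_n|^{1/2}\Rightarrow N(0,\sigma^2)$.*

*(C) For every strictly stationary, 4-tuplewise independent field with standard marginal, and every Følner sequence, one has $S(F_n)/|F_n|^{1/2}\Rightarrow N(0,1)$.*

*(D) For some $N\ge2$ and some standard $\nu$, the conclusion of (C) holds for every ergodic field with law in $\mathcal S(N,\nu)$ and every Følner sequence.*

For $G=\mathbf Z^d$, put $Q_n:=\{1,\dots,n\}^d$ and
$$\Delta_n:=\sup_x|P(n^{-d/2}S(Q_n)\le x)-\Phi(x)|.$$

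**Theorem 1.2.** *For each $d\ge1$ there are constants $c_d,C_d>0$ such that the following statements hold on $\mathbf Z^d$, for all $N\ge2$ and all standard $\nu$.*

*(A) Every law in $\mathcal S(N,\nu)$ satisfies $\limsup_n\Delta_n\le C_dN^{-(2d+1)/4}$. If $\nu$ is supported in $[-K,K]$, then for every $n$,*
$$\Delta_n\le C_d\big(N^{-(2d+1)/4}+Kn^{-1/2}\big). \tag{1.2}$$

*(B) A residual set of laws in $\mathcal S(N,\nu)$ are ergodic and satisfy $\limsup_n\Delta_n\ge c_dN^{-(2d+1)/4}$.*

*(C) If $d=1$ and $\nu$ has finite support, then some Bernoulli law in $\mathcal S(N,\nu)$ satisfies the inequality in (B).*

We add several comments.

Statements (B) and (C) of Theorem 1.1 assume no mixing condition and no regularity of the Følner sets. They apply, for example, to the lamplighter group, to every finitely generated solvable group that is not virtually nilpotent, and to all groups of intermediate growth. The proof gives no rate.

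Without stationarity, the worst error for sums of $N$-tuplewise independent fair signs lies, for long sums, between constant multiples of $(N\log N)^{-1/2}$ and $N^{-1/2}$; see [3] and [15, Ch. 9, Theorem 23]. Thus stationarity improves the exponent for sequences from $1/2$ to $3/4$, and no further.

Bradley and Pruss did not study which limit laws $\mu$ can arise. Theorem 1.2 and its proof show that, for sequences, the largest possible Kolmogorov distance from $\mu$ to $N(0,1)$ has exact order $N^{-3/4}$.

Theorem 1.2(C) gives finite-state Bernoulli counterexamples for every $N$. Our counterexamples stay away from normality along a subsequence, whereas those of [8, 9] do so along all subsequences. We do not address the causality and double tail properties considered in [8].

**Remark 1.3.** The number 4 in Theorem 1.1(C) cannot be lowered on any $G$. Fix $s\ne e$. Take the two standard Gaussian fields in which $g$ and $gs$ have correlation $+1/4$, respectively $-1/4$, and all other pairs are uncorrelated. Choose one of them by a fair coin and take signs. The resulting field is pairwise uncorrelated and symmetric, hence triplewise independent. Along a two-sided Følner sequence, the CLT for finitely dependent fields gives as limit a mixture of two normal laws with different variances.

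Sections 2 and 3 prove Theorem 1.1, and Sections 4 and 5 prove Theorem 1.2. The main outside tool is the structure theorem for approximate groups of Breuillard, Green and Tao [10]. Lemma 2.5 is a form of Lindeberg's replacement step. The minimal-norm argument in Lemma 2.6 comes from the Jacobs–de Leeuw–Glicksberg theory [12]. The random partition in Step 3.2 is of the kind used in [11]. The product in Step 3.5 is a smooth version of the parity device of [9, 19].

## 2. Part 1 of proof of Theorem 1.1

This section proves (A) $\Rightarrow$ (B) $\Rightarrow$ (C) $\Rightarrow$ (D). The idea is that a weighted sum has the same law as all its translates. If there are many nearby translates in nearly orthogonal directions, then averaging over them splits off a small Gaussian piece.

**Step 2.1.** Assume (A), and let $X$ be strictly stationary and satisfy (1.1). Fix $\xi\in\mathbf R$. In this section, constants $C$ depend only on $\xi$ and the law of $X$.

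For real $v\in\ell^2(G)$, let $|v|$ and $|v|_\infty$ be its $\ell^2$ and supremum norms. Put
$$(gv)(x):=v(g^{-1}x),\qquad X(v):=\sum_xv(x)X_x,\qquad \beta(v,w):=EX(v)X(w).$$
By (1.1) and Hölder's inequality, $|\beta(v,w)|\le C|v||w|$, and the cumulant of $X(v_1),\dots,X(v_4)$ is at most $C\prod_i\|v_i\|_{\ell^4}$ in absolute value. Hence $X(v)$ converges in $L^4$, and

$$EX(v)^4\le C|v|^4,\qquad \big|\mathrm{Cov}(X(v)^2,X(w)^2)-2\beta(v,w)^2\big|\le C|v||w||v|_\infty|w|_\infty. \tag{2.1}$$

Define
$$\varphi(v):=Ee^{i\xi X(v)},\qquad \Psi(v):=e^{\xi^2\beta(v,v)/2}\varphi(v).$$
These functions are Lipschitz on bounded sets. By stationarity they are invariant under $v\mapsto gv$.

**Step 2.2.** Call a subset of $G$ "$k$-small" if it is covered by $k$ left cosets of some virtually nilpotent subgroup. We use the following result [10, Corollary 1.7].

> For each $m$ there is $k$ such that, in any group, every finite symmetric set $A$ with $|A^2|\le m|A|$ is $k$-small.

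Define
$$A(v,r):=\{g\in G:|gv-v|\le r\},\qquad \mathcal C_k:=\{v:\ |v|\le1,\ A(v,1/k)\text{ is not }k\text{-small}\}.$$
The sets $\mathcal C_k$ decrease in $k$. If $v\in\mathcal C_k$, then $A(v,1/k)$ has more than $k$ elements. Each such element $g$ satisfies $|v(g^{-1}x)|\ge|v(x)|-1/k$ for every $x$. Since $|v|\le1$, it follows that

$$|v|_\infty\le k^{-1}+k^{-1/2}\quad\text{for }v\in\mathcal C_k. \tag{2.2}$$

Let $(F_n)$ be a Følner sequence and put $\theta_n:=|F_n|^{-1/2}1_{F_n}$. For each $k$, we have $B(k)\subset A(\theta_n,1/k)$ for all large $n$. By (A), every virtually nilpotent subgroup $G_0$ has infinite index. So the sets $B(j)G_0$ increase strictly with $j$, since otherwise one of them would equal $G$. Hence $B(k)$ is not $k$-small, and $\theta_n\in\mathcal C_k$ for all large $n$. Statement (B) therefore follows from the next proposition.

**Proposition 2.3.** $\ \lim_{k\to\infty}\sup_{v\in\mathcal C_k}|\Psi(v)-1|=0$.

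**Step 2.4.** Fix a nonprincipal ultrafilter $\omega$ on $\mathbf N$. "Most $n$" will mean all $n$ in some set belonging to $\omega$. Let $H$ be the Hilbert space of bounded sequences $v=(v_n)$ in $\ell^2(G)$, with $\langle v,w\rangle:=\lim_\omega\langle v_n,w_n\rangle$, modulo null vectors. The group $\Gamma:=G^{\mathbf N}$ acts on $H$ coordinatewise, by linear isometries.

Extend $\beta$, $\varphi$, $\Psi$ and $|\cdot|_\infty$ to $H$ by taking limits along $\omega$. They remain $\Gamma$-invariant. The subspace $H_0:=\{v:|v|_\infty=0\}$ is closed, hence weakly closed.

We need one covering fact. Let $T_n\subset G$ be nonempty, let $z\in H$, and suppose that $\{\gamma z:\gamma_n\in T_n\text{ for all }n\}$ is relatively compact in norm. Then for each $r>0$ there is $m$ such that

$$\text{for most }n,\ T_n\text{ is covered by }m\text{ left translates of }A(z_n,r). \tag{2.3}$$

Indeed, cover the set by balls of radius $r/2$ about points $\gamma^1z,\dots,\gamma^mz$. Suppose $T_n\not\subset\bigcup_i\gamma^i_nA(z_n,r)$ for most $n$. Choosing an uncovered $\gamma_n\in T_n$ for each such $n$ gives a point $\gamma z$ of the set at distance at least $r$ from every $\gamma^iz$. This is impossible.

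**Lemma 2.5.** *Suppose $v\in H_0$, $|v|\le1$, and $u$ lies in the weak closure of $\Gamma v$. Put $\delta:=|v|^2-|u|^2$. Then $|\Psi(v)-\Psi(u)|\le C\delta^{3/2}$.*

**Proof.** Note that $u\in H_0$ and $\delta\ge0$. Fix $m\in\mathbf N$ and $\eta\in(0,1)$. Choose $\gamma^1,\dots,\gamma^m\in\Gamma$ successively so that the vectors $w^j:=\gamma^jv-u$ satisfy
$$|\langle w^j,u\rangle|\le\eta,\qquad |\beta(w^j,u)|\le\eta,\qquad |\beta(w^j,w^l)|\le\eta\quad(l<j).$$
This is possible because each choice involves finitely many continuous linear functionals. With $b:=\beta(v,v)-\beta(u,u)$, we obtain
$$|w^j|^2=\delta+O(\eta),\qquad \beta(w^j,w^j)=b+O(\eta).$$
Letting $\eta\to0$ shows that $0\le b\le C\delta$.

Put $W_j:=X(w^j_n)$. By stationarity,
$$\varphi(v_n)=E\Big[e^{i\xi X(u_n)}\,\frac1m\sum_je^{i\xi W_j}\Big].$$
Expand $e^{i\xi W_j}=1+i\xi W_j-\xi^2W_j^2/2+O(|W_j|^3)$. Since $w^j\in H_0$, (2.1) gives
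$$\lim_\omega E\Big(\frac1m\sum_jW_j\Big)^2+\lim_\omega E\Big(\frac1m\sum_jW_j^2-b\Big)^2\le C\Big(\frac1m+\eta\Big),$$
$$\lim_\omega E|W_j|^3\le C(\delta+\eta)^{3/2}.$$
Letting $m\to\infty$ and $\eta\to0$, we get
$$\varphi(v)=\varphi(u)(1-\xi^2b/2)+O(\delta^{3/2}).$$
Multiply by $e^{\xi^2\beta(v,v)/2}$, and use $e^{\xi^2b/2}(1-\xi^2b/2)=1+O(\delta^2)$. ∎

**Lemma 2.6.** *Suppose $v=(v_n)$ with $v_n\in\mathcal C_n$ for all $n$, and $0<\rho<|v|$. Then there is $u$ in the weak closure of $\Gamma v$ such that*

*(i) $|u-v|\le2\rho$ and $|u|<|v|$;*

*(ii) for each $k$, one has $u_n\in\mathcal C_k$ for most $n$.*

**Proof.** Let $\mathcal K$ be the weak closure of $\{\gamma v:\gamma\in\Gamma,\ |\gamma v-v|\le2\rho\}$. It is weakly compact, so it has an element $u$ of minimal norm. Clearly $|u-v|\le2\rho$. We shall use twice the fact that the weak and norm topologies agree on a sphere of $H$.

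Suppose $|u|=|v|$. Then $\mathcal K$ lies on a sphere, so it is norm compact. Put $A_n:=A(v_n,\rho)$. This set is symmetric, and $A_n^2\subset A(v_n,2\rho)$. It is finite when $\rho<|v_n|$, because $\langle gv_n,v_n\rangle\to0$ as $g\to\infty$.

By (2.3) with $T_n=A(v_n,2\rho)$, there is $m$ with $|A_n^2|\le m|A_n|$ for most $n$. By Step 2.2, $A_n$ is then $k$-small for most $n$, with $k$ independent of $n$. But for large $n$ it contains $A(v_n,1/n)$, which is not $n$-small. This contradiction proves (i).

Let $\Sigma:=\{\gamma\in\Gamma:\gamma v=v\}$. This group preserves $\mathcal K$. Every point in the weak closure of $\Sigma u$ has norm at most $|u|$, and by minimality at least $|u|$. Hence that closure is norm compact.

Every sequence with $\gamma_n\in A(v_n,1/n)$ for all $n$ belongs to $\Sigma$. So by (2.3), for each $k$ there is $m$ such that, for most $n$, the set $A(v_n,1/n)$ is covered by $m$ translates of $A(u_n,1/k)$. For such $n\ge mk$, the set $A(u_n,1/k)$ cannot be $k$-small. Also $|u_n|\le1$ for most $n$, since $|u|<1$. This proves (ii). ∎

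**Step 2.7. Proof of Proposition 2.3.** Fix $\varepsilon>0$ and put
$$J(v):=|\Psi(v)-1|-\varepsilon|v|^2.$$
The numbers $M_k:=\sup_{\mathcal C_k}J$ decrease to a limit $M$. It suffices to show that $M\le0$, for then the limit in the proposition is at most $\varepsilon$.

Suppose $M>0$. Choose $v_n\in\mathcal C_n$ with $J(v_n)\to M$, and let $v=(v_n)$. Then $J(v)=M$, so $v\ne0$. Also $v\in H_0$ by (2.2).

Take $u$ from Lemma 2.6. By (ii), $J(u)\le M_k$ for every $k$, so $J(u)\le M$. By (i), $\delta:=|v|^2-|u|^2$ lies in $(0,4\rho]$. Lemma 2.5 gives
$$J(u)\ge M+\varepsilon\delta-C\delta^{3/2},$$
and this exceeds $M$ when $\rho$ is small. This contradiction proves the proposition, and with it (A) $\Rightarrow$ (B).

**Step 2.8.** Assume (B). A bounded, centered, stationary, 4-tuplewise independent field satisfies (1.1), since each sum there has at most one nonzero term.

For a general field as in (C), write $X_g=X'_g+X''_g$, where $X_g'$ is $X_g1\{|X_g|\le K\}$ minus its mean. Then (B) applies to $X'$. By pairwise independence, the normalized sums of $X''$ have variance $\mathrm{Var}\,X''_e$, which tends to $0$ as $K\to\infty$. Hence (C) holds. The implication (C) $\Rightarrow$ (D) is trivial.

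## 3. Part 2 of proof of Theorem 1.1

Here $G$ has polynomial growth, and we show that (D) fails. The construction will be used again in Section 5.

**Step 3.1.** By Pansu's theorem [17], there is $d\ge1$ such that $|B(r)|/r^d$ converges to a positive finite limit. In particular, the balls form a Følner sequence.

Fix $N\ge2$ and a standard $\nu$. With the weak topology, $\mathcal S:=\mathcal S(N,\nu)$ is compact and metrizable, and its ergodic elements form a $G_\delta$ set. For $t\in G$ put
$$Y_t=Y_t^{(n)}:=|B(n)|^{-1/2}S(tB(n)).$$

**Step 3.2. The base field.** Fix $P\in\mathcal S$ and $m\in\mathbf N$. Give the points of $G$ independent uniform labels. Put $g$ and $h$ in the same "cell" if the smallest labels in $gB(m)$ and in $hB(m)$ occur at the same point. This defines a random partition $\Pi$ into cells of diameter at most $2m$ and size at most $|B(m)|$.

A finite set $F$ lies in a single cell with probability at least
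$$\Big|\bigcap_{g\in F}gB(m)\Big|\Big/\Big|\bigcup_{g\in F}gB(m)\Big|,$$
which tends to $1$ as $m\to\infty$.

Given $\Pi$, fill the cells independently, each with the restriction of $P$ to that cell. Call the result $X$. It is stationary, and given $\Pi$ it is $N$-tuplewise independent with marginal $\nu$.

Given $\Pi$, a sum $X(\theta)$ is a sum of independent cell sums, with total variance $|\theta|^2$. By Cauchy–Schwarz, the square of a cell sum is at most the product of the sums of $\theta(g)^2$ and of $X_g^2$ over the cell. The latter sums are uniformly integrable, so Lindeberg's condition holds. Thus, for fixed $m$ and bounded $|\theta|$,

$$E\big[e^{iX(\theta)}\mid\Pi\big]-e^{-|\theta|^2/2}\to0\quad\text{as }|\theta|_\infty\to0, \tag{3.1}$$

uniformly in $\Pi$ and $\theta$.

**Step 3.3. Tilting.** Fix $\kappa\in(0,1/4]$, and let $n$ satisfy $\kappa n\ge2m$. The "core" $D$ is the union of the cells that meet $B(\kappa n)$. Thus
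$$B(\kappa n)\subset D\subset B(\kappa n+2m)\subset B(n/2).$$
A "tilt" is a function $w$ of $\Pi$ and $(X_g,\ g\in B(3n))$ with two properties:

- $|w|\le1$;
- $w$ has conditional mean $0$ given $\Pi$, the values outside $D$, and the values in any $N$ cells of $D$.

Using a second, independent family of labels, call $z$ a "center" if it has the smallest label in $zB(10n)$. This has probability $1/|B(10n)|$, and distinct centers are more than $10n$ apart. For each center $z$, define a core $D_z$ and a tilt $w_z$ by translation. Keep the values outside the cores. Given these, resample the cores independently, using the density $1+w_z$ with respect to the original law on $D_z$. Call the new field $X'$.

The field $X'$ is an equivariant function of an i.i.d. field, so it is stationary and ergodic. Given $\Pi$ and the centers, the values outside the cores together with those in any $N$ cells have the same joint law as before. Hence the law of $X'$ lies in $\mathcal S$. Also each cell keeps its law, so the law of $X'$ tends to $P$ as $m\to\infty$, uniformly in $n$ and $w$.

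The ball $B(2n)$ contains at most one center, and the cores of centers outside it miss $B(n)$. Let $Y'_e$ be the normalized sum of $X'$ over $B(n)$. Summing over the position $z$ of that center and translating by $z^{-1}$, we get, for bounded $f$,

$$Ef(Y'_e)-Ef(Y_e)=\frac1{|B(10n)|}\sum_{t\in B(2n)}E[wf(Y_t)]. \tag{3.2}$$

**Lemma 3.4.** *Let $f$ be bounded and continuous, and let $c>0$. Suppose that for every $P\in\mathcal S$, every $m$, and all large $n$, there is a tilt for which (3.2) has absolute value at least $2c$. Then a residual set of laws in $\mathcal S$ are ergodic and satisfy*
$$\limsup_n|Ef(Y_e^{(n)})-Ef(Z)|\ge c.$$

**Proof.** Let $\mathcal O_k$ be the set of laws in $\mathcal S$ with $|Ef(Y^{(n)}_e)-Ef(Z)|>c$ for some $n\ge k$. It is open. For the base field, $Ef(Y_e^{(n)})\to Ef(Z)$ by (3.1). So the law of $X'$ lies in $\mathcal O_k$ when $n$ is large. By Step 3.3, $\mathcal O_k$ is dense, and so is the set of ergodic laws. Apply Baire's theorem. ∎

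**Step 3.5.** Take $\kappa=1/4$, $f=\cos$, and an even integer $L>N$. Split $D$ into unions of cells $D_1,\dots,D_L$ whose sizes differ by at most $|B(m)|$. Put $U_j:=|B(n)|^{-1/2}S(D_j)$ and
$$w:=\prod_{j=1}^L\tfrac12\big(\sin U_j-E[\sin U_j\mid\Pi]\big).$$
Any $N$ cells miss some $D_j$, so $w$ is a tilt.

Put $\alpha_{j,t}:=|D_j\cap tB(n)|/|B(n)|$. As $n\to\infty$, the conditional variance of $U_j$ tends to $\kappa^d/L$, and $E[\sin U_j\mid\Pi]\to0$. Write the sines and the cosine as sums of exponentials, and apply (3.1). This gives, uniformly in $t$ and $\Pi$,
$$E[w\cos Y_t\mid\Pi]=(-1)^{L/2}\,2^{-L}e^{-(1+\kappa^d)/2}\prod_{j=1}^L\sinh\alpha_{j,t}+o(1).$$

The products on the right are nonnegative. For $t\in B(n/2)$ we have $D\subset tB(n)$, so $\alpha_{j,t}\to\kappa^d/L$. Since $|B(n/2)|/|B(10n)|\to20^{-d}$, Lemma 3.4 applies, with $c$ depending only on $d$ and $L$.

So for every $N$ and $\nu$, some ergodic law in $\mathcal S(N,\nu)$ violates the CLT along the balls. Thus (D) fails, and Theorem 1.1 is proved. ∎

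## 4. Part 1 of proof of Theorem 1.2

This section proves statement (A). From now on $G=\mathbf Z^d$, and constants $c,C$ depend only on $d$. It suffices to prove (1.2), since the other assertion then follows by the truncation in Step 2.8.

So let $|X_0|\le K$, where necessarily $K\ge1$. Replacing $N$ by $\lfloor n/K^2\rfloor$ if that is smaller, we may assume $N\le n/K^2$. We may also assume that $N$ exceeds any given constant, since otherwise (1.2) is trivial.

**Lemma 4.1.** *There is an absolute constant $\delta\in(0,1)$ with the following property. Let $\theta$ be finitely supported, with $|\theta|\le\delta N^{1/2}$ and $K|\theta|_\infty\le\delta$. Let each of $V_1,V_2$ be either $1$ or a finite sum $X(\alpha)$ with $|\alpha|\le1$ and $K|\alpha|_\infty\le1$. Then*
$$|EV_1V_2e^{iX(\theta)}|\le C\big(e^{-|\theta|^2/4}+2^{-N}\big),$$
$$|Ee^{iX(\theta)}-e^{-|\theta|^2/2}|\le CK|\theta|_\infty|\theta|^2e^{-|\theta|^2/4}+C2^{-N}.$$

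**Proof.** First suppose the field is i.i.d. For complex $z$ with $K|z|\le1/4$, we have $Ee^{zX_0}=\exp(z^2/2+O(K|z|^3))$. Hence, for complex coefficients $\zeta$ with $K|\zeta|_\infty\le1/4$,

$$Ee^{X(\zeta)}=\exp\Big(\tfrac12\sum_k\zeta(k)^2+O(K|\zeta|_\infty|\zeta|^2)\Big). \tag{4.1}$$

Taking $\zeta=i\theta$ gives the second bound. Now take $\zeta=i\theta+z_1\alpha_1+z_2\alpha_2$ with $|z_1|,|z_2|\le\delta$. For small $\delta$, the modulus of (4.1) is at most $Ce^{-|\theta|^2/4}$. Cauchy's formula in $z_1,z_2$ then gives the first bound.

For the general case, let $p$ be the largest even integer with $p\le N-2$. Replace $e^{iX(\theta)}$ by its Taylor polynomial of degree $p-1$. The resulting error in $V_1V_2e^{iX(\theta)}$ is at most
$$\tfrac12(V_1^2+V_2^2)X(\theta)^p/p!.$$
Both this bound and the main term are polynomials of degree at most $N$. So they have the same expectations as in the i.i.d. case.

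In that case $EV_j^4\le4$, and $Ee^{16|X(\theta)|}\le2e^{C\delta^2N}$ by (4.1). Since $x^p/p!\le8^{-p}e^{8|x|}$, the expected error is at most $C8^{-p}e^{C\delta^2N}$. For small $\delta$ this is at most $C2^{-N}$. ∎

**Step 4.2.** Put
$$b:=\frac{\delta N^{1/2}}{3d^{1/2}},\qquad T:=\min\Big(N^d,\ \frac{\delta n^{1/2}}K\Big).$$
We may assume $b\ge2$, and we have $T\ge2b$. In this section let
$$\theta_t:=n^{-d/2}1_{t+Q_n},\qquad Y_t:=X(\theta_t),\qquad \varphi(\xi):=Ee^{i\xi Y_0}.$$

Lemma 4.1 applies to $\xi\theta_0$ for $|\xi|\le2b$. Also $|\varphi(\xi)-e^{-\xi^2/2}|\le\xi^2$, which we use for $|\xi|\le2^{-N}$. Hence

$$\int_{-2b}^{2b}|\varphi(\xi)-e^{-\xi^2/2}|\,\frac{d\xi}{|\xi|}\le C\big(Kn^{-1/2}+N2^{-N}\big). \tag{4.2}$$

Esseen's concentration inequality [18, Ch. 1] and Lemma 4.1 give

$$\sup_yP(|Y_0-y|\le1/b)\le\frac Cb\int_{-b}^b|\varphi(\xi)|\,d\xi\le\frac Cb. \tag{4.3}$$

Fix an even Schwartz probability density whose characteristic function $h$ is supported in $[-1,1]$. The standard smoothing inequality [4, Section 12] and Fourier inversion give
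$$\Delta_n\le\frac CT+C\sup_x\Big|\int(\varphi(\xi)-e^{-\xi^2/2})\,h(\xi/T)\,e^{-i\xi x}\frac{d\xi}\xi\Big|.$$

Fix a smooth even $\chi\ge0$, supported in $[-1,1]$, with $\sum_{j\in\mathbf Z}\chi(u-j)=1$. Insert the factors $\chi(\xi/b-j)$ into the integral. The terms with $|j|\le1$ are controlled by (4.2). In the remaining terms, $e^{-\xi^2/2}$ contributes at most $Ce^{-b^2/2}$ in total. For $j\ge2$ define
$$a_j(\xi):=\chi(\xi/b-j)\,h(\xi/T)/\xi,\qquad f_j(y):=\int a_j(\xi)e^{i\xi y}\,d\xi.$$
Then $|a_j|\le C/(jb)$ and $|a_j'|\le C/(jb^2)$. By the symmetry between $j$ and $-j$, it remains to prove that for every $x$,

$$\sum_{2\le j\le2T/b}|Ef_j(Y_0-x)|\le Cb^{-d-1/2}. \tag{4.4}$$

Fix such a $j$. Put $M:=\lceil n/j^2\rceil$ and $\Lambda:=\{0,\dots,M-1\}^d$. For $s,t\in\Lambda$ we have $\langle\theta_s,\theta_t\rangle=\prod_i(1-|t_i-s_i|/n)$. Therefore

$$\frac{2\|t-s\|_1}{dn}\le|\theta_t-\theta_s|^2\le\frac{2\|t-s\|_1}n\le\frac{2d}{j^2}. \tag{4.5}$$

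**Lemma 4.3.** *Let $|a|\le1$, with $a$ supported in $I:=[(j-1)b,(j+1)b]\cap[0,T]$. Let each $V_t$ be as in Lemma 4.1. Then*
$$E\Big|\frac1{|\Lambda|}\sum_{t\in\Lambda}V_t\int a(\xi)e^{i\xi(Y_t-x)}\,d\xi\Big|^2\le Cb^{1-2d}.$$

**Proof.** Expand the square. For $\xi,\eta\in I$, the vector $\theta:=\xi\theta_t-\eta\theta_s$ satisfies
$$|\theta|^2=(\xi-\eta)^2+\xi\eta\,|\theta_t-\theta_s|^2.$$
By (4.5), $|\theta|^2\le(4+9d/2)b^2\le\delta^2N$. Also $K|\theta|_\infty\le KTn^{-1/2}\le\delta$. So Lemma 4.1 applies.

Put $q:=j^2b^2/(8dn)$, and note that $q\le1$. By the lower bound in (4.5), the expectation is at most
$$Cb^22^{-N}+C\iint_{I^2}e^{-(\xi-\eta)^2/4}\,d\xi\,d\eta\cdot\frac1{|\Lambda|^2}\sum_{s,t\in\Lambda}e^{-q\|t-s\|_1}.$$
The double integral is at most $Cb$. The average is at most $(C/(qM))^d\le Cb^{-2d}$. ∎

**Step 4.4.** Put $U:=Y_0-x$ and $R:=|\Lambda|^{-1}\sum_{t\in\Lambda}f_j(Y_t-x)$. Stationarity gives $ER=Ef_j(Y_0-x)$. Lemma 4.3 gives
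$$\|R\|_2\le Cj^{-1}b^{-d-1/2}.$$

To sum over $j$ we need a further gain, which comes from the fact that $R$ is small unless $U$ is. Integration by parts gives
$$Uf_j(Y_t-x)=i\int a_j'(\xi)e^{i\xi(Y_t-x)}\,d\xi-(Y_t-Y_0)f_j(Y_t-x).$$
The variables $V_t:=j(2d)^{-1/2}(Y_t-Y_0)$ are admissible in Lemma 4.1, by (4.5) and because $Kjn^{-1/2}\le1$. Put $r:=1/b+1/j$. Two more applications of Lemma 4.3 give
$$\|UR\|_2\le Crj^{-1}b^{-d-1/2}.$$

Since $r\ge1/b$, summing (4.3) over intervals of length $1/b$ gives $E(1+|U|/r)^{-2}\le Cr$. By Cauchy–Schwarz,
$$|ER|\le\|(1+|U|/r)R\|_2\,\|(1+|U|/r)^{-1}\|_2\le Cb^{-d-1/2}\big(j^{-3/2}+b^{-1/2}j^{-1}\big).$$
Finally, $b^{-1/2}\log(2T)\le C$. So summing over $j$ proves (4.4), and with it statement (A).

## 5. Part 2 of proof of Theorem 1.2

We return to the notation of Section 3, with the generating set $\{-1,0,1\}^d$. Then $B(n)$ is a cube of side $2n+1$. Fix $P\in\mathcal S$ and $m$. All limits are taken as $n\to\infty$, with the other parameters fixed.

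Say that a bounded function $h$ has "gap $\rho$" if $\int h\phi=0$ for every Schwartz function $\phi$ whose Fourier transform is supported in $(-\rho,\rho)$.

**Lemma 5.1.** *If $h$ has gap $\rho$, then for all $y\in\mathbf R$ and $s>0$,*
$$|Eh(y+sZ)|\le C\|h\|_\infty e^{-\rho^2s^2/16}.$$

**Proof.** We may take $y=0$, $s=1$ and $\rho\ge1$. Fix a smooth $\chi$, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. Let $k$ be the function with $\hat k(\xi)=(1-\chi(\xi/\rho))e^{-\xi^2/2}$. The gap condition gives $Eh(Z)=\int hk$. By Cauchy–Schwarz and Plancherel's identity,
$$\|k\|_1\le C(\|\hat k\|_2+\|\hat k'\|_2)\le Ce^{-\rho^2/16}.\qquad∎$$

**Step 5.2.** Fix a smooth $\psi\ge0$, supported in $[1,2]$ and equal to $1$ on $[5/4,7/4]$. For $\lambda\ge4$ put
$$a(\xi):=\lambda^{-1}\psi(|\xi|/\lambda),\qquad f(y):=\int a(\xi)e^{i\xi y}\,d\xi,\qquad \sigma:=\lambda^{-d-1/2}.$$
The function $f$ is real. Both $\|f\|_\infty$ and $\|f'\|_1$ are independent of $\lambda$. Define
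$$\mathcal A:=B(n-\kappa n-2m),\qquad \mathcal E:=B(n+\kappa n+2m)\setminus\mathcal A.$$
The cube $t+B(n)$ contains the core $D$ if $t\in\mathcal A$, and misses it if $t\notin\mathcal A\cup\mathcal E$. For $\mathcal T\subset\mathbf Z^d$ put
$$H_{\mathcal T}:=|B(n)|^{-1}\sum_{t\in\mathcal T}f(Y_t).$$
Then for any tilt $w$, the right side of (3.2) equals

$$(10^{-d}+o(1))\,E[w(H_{\mathcal A}+H_{\mathcal E})]. \tag{5.1}$$

**Lemma 5.3.** *With constants independent of $\kappa$, $\lambda$, $m$ and $P$,*
$$\liminf_nE|H_{\mathcal A}|\ge c_1\sigma,\qquad \limsup_nEH_{\mathcal E}^2\le C\kappa\sigma^2.$$

**Proof.** Let $Q:=[0,1]^d$, and rescale $t$ to $u=t/(2n)$. Then $\mathcal A$ becomes a cube of side $1-\kappa$, and $\mathcal E$ becomes a shell of volume at most $C\kappa$. Let $\mathcal T'$ denote the rescaled limit of $\mathcal T$. By (3.1) and bounded convergence,

$$EH_{\mathcal T}^p\to\int_{(\mathcal T')^p}\int_{\mathbf R^p}\prod_{j=1}^pa(\xi_j)\,\exp\Big(-\tfrac12\Big\|\sum_j\xi_j1_{u_j+Q}\Big\|_{L^2}^2\Big)\,d\xi\,du. \tag{5.2}$$

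The integrand is nonnegative.

*Second moments.* Write $(\xi_1,\xi_2)=(\xi,-\eta)$. The squared norm in (5.2) equals $(\xi-\eta)^2+\xi\eta\,\varrho$, where $\varrho$ is the volume of $(u_1+Q)\triangle(u_2+Q)$.

It is at most $9$ when $|\xi-\eta|\le1$ and $\|u_1-u_2\|_1\le\lambda^{-2}$. Restricting to this region gives $\lim EH_{\mathcal A}^2\ge c\lambda^{-1}\lambda^{-2d}=c\sigma^2$.

For all choices of signs, the squared norm is at least
$$c\big[(|\xi|-|\eta|)^2+\lambda^2\min(1,\|u_1-u_2\|_\infty)\big].$$
Integrating gives the bound for $H_{\mathcal E}$.

*Fourth moment.* Split $\mathcal A$ into $2^d$ cubes and use Minkowski's inequality. It then suffices to bound (5.2) with $p=4$ and $\mathcal T'=[0,1/2]^d$.

On $[1/2,1]^d$, the function $\sum_j\xi_j1_{u_j+Q}$ equals $s:=\sum_j\xi_j$. Fix a coordinate $i$. Order the four points by their $i$th coordinates, and call the successive gaps $g_1,g_2,g_3$. Write $\xi_{(1)},\dots,\xi_{(4)}$ for the frequencies in that order.

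Consider the two slabs in which the $i$th coordinate lies in $[0,1/2]$ or in $[1,3/2]$, and all others lie in $[1/2,1]$. Their contribution to the squared norm is at least
$$2^{1-d}\big[\xi_{(1)}^2g_1+(\xi_{(1)}+\xi_{(2)})^2g_2+\xi_{(4)}^2g_3\big].$$
These slabs are disjoint from one another for different $i$, and from $[1/2,1]^d$. Since $|\xi_j|\ge\lambda$, integration over the four $i$th coordinates gives a factor at most
$$C\lambda^{-4}\sum_{j\ne l}\big(1+(\xi_j+\xi_l)^2\big)^{-1}.$$
Use this bound for $i=1$, and the cruder bound $C\lambda^{-4}$ for $i>1$. Then (5.2) is at most
$$C\lambda^{-4d}\int_{\mathbf R^4}\prod_ja(\xi_j)\,\frac{e^{-cs^2}}{1+(\xi_1+\xi_2)^2}\,d\xi\le C\lambda^{-4d-2}=C\sigma^4.$$
The bound for $H_{\mathcal A}$ now follows from Hölder's inequality, in the form $E|H|\ge(EH^2)^{3/2}/(EH^4)^{1/2}$. ∎

**Step 5.4. The tilt.** Put $U:=|B(n)|^{-1/2}S(D)$. Let $\mathcal F$ be the $\sigma$-field generated by $\Pi$ and the values outside $D$. For $t\in\mathcal A$, the difference $Y_t-U$ is $\mathcal F$-measurable. So $H_{\mathcal A}=R(U)$, where
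$$R(y):=|B(n)|^{-1}\sum_{t\in\mathcal A}f(y+Y_t-U)$$
is an $\mathcal F$-measurable Schwartz function. Its Fourier transform is supported in $\lambda\le|\xi|\le2\lambda$. Also $|R|\le C$ and $|R'|\le C\lambda$.

Fix a real, even Schwartz function $J$ such that $\hat J=1$ on $1/2\le|\xi|\le3$ and $\hat J$ is supported in $1/4\le|\xi|\le4$. Put
$$J_\lambda(y):=\lambda J(\lambda y),\qquad q:=J_\lambda*\operatorname{sgn}R,\qquad C_0:=\|J\|_1.$$
Then $|q|\le C_0$, $|q'|\le C\lambda$, and $q$ has gap $\lambda/4$.

The function $|R|-qR$ has gap $\lambda/2$. Indeed, if $\hat\phi$ is supported in $(-\lambda/2,\lambda/2)$, then $J_\lambda*(R\phi)=R\phi$, and so $\int qR\phi=\int|R|\phi$.

Put $\varepsilon:=\exp(-\kappa^d\lambda^2/512)$. By (3.1), the conditional law of $U$ given $\mathcal F$ tends uniformly to $N(0,\kappa^d)$. The functions above are uniformly bounded and uniformly Lipschitz. So Lemma 5.1 gives

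$$E[q(U)H_{\mathcal A}]\ge E|H_{\mathcal A}|-C\varepsilon-o(1). \tag{5.3}$$

We now correct $q(U)$ to make it a tilt. Split $D$ into unions of cells $D_1,\dots,D_{2N}$ whose sizes differ by at most $|B(m)|$. Let $E_j$ be the operator that integrates out the values in $D_j$, given $\Pi$. These operators commute, and
$$q(U)=\sum_{I\subset\{1,\dots,2N\}}q_I,\qquad q_I:=\prod_{j\in I}(1-E_j)\prod_{j\notin I}E_j\;q(U).$$
Put $w_0:=\sum_{|I|>N}q_I$. If $|I|>N$, then any $N$ cells miss some $D_j$ with $j\in I$. Hence $w_0$ has the conditional mean property required of a tilt.

If $|I|\le N$, then $\prod_{j\notin I}E_j$ averages over an asymptotically normal sum with limiting variance at least $\kappa^d/2$. Lemma 5.1 gives $\|q_I\|_\infty\le C2^N\varepsilon+o(1)$. There are at most $4^N$ such sets $I$. Therefore

$$\|w_0-q(U)\|_\infty\le C8^N\varepsilon+o(1). \tag{5.4}$$

When the right side of (5.4) is at most $1$, the function $w:=w_0/(C_0+1)$ is a tilt.

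**Step 5.5. Proof of statement (B).** By (5.3), (5.4) and Lemma 5.3,
$$\liminf_nE[w_0(H_{\mathcal A}+H_{\mathcal E})]\ge(c_1-C\kappa^{1/2})\sigma-C8^N\varepsilon.$$
Choose $\kappa$, depending only on $d$, so that $C\kappa^{1/2}\le c_1/4$. Then take $\lambda=AN^{1/2}$, with $A$ large and depending only on $d$. For such $A$ we have $8^N\varepsilon\le\exp(-\kappa^d\lambda^2/1024)$. So we can arrange that
$$C8^N\varepsilon\le\min(1/2,\ c_1\sigma/4)\quad\text{for all }N\ge2.$$

By (5.1), the hypothesis of Lemma 3.4 now holds with a constant $c\sigma$, and $\sigma$ is a constant multiple of $N^{-(2d+1)/4}$. Integration by parts gives
$$|Ef(Y_e^{(n)})-Ef(Z)|\le\|f'\|_1\,\Delta_{2n+1}.$$
This proves (B). By tightness, the same test function $f$ shows that some subsequential limit law is at Kolmogorov distance at least $cN^{-(2d+1)/4}$ from $N(0,1)$.

**Step 5.6. Proof of statement (C).** Let $d=1$, and let $\nu$ have finite support. We use three facts from Ornstein's theory [16] about stationary sequences on a fixed finite alphabet.

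- A stationary coding of an i.i.d. sequence is Bernoulli.
- The Bernoulli laws form a complete space in the $\bar d$ metric, whose topology is stronger than the weak topology.
- A Bernoulli law $P$ is finitely determined. That is, ergodic laws that tend to $P$ weakly, with entropies whose lower limit is at least that of $P$, tend to $P$ in $\bar d$.

Let $\mathcal B$ be the set of Bernoulli laws in $\mathcal S$. It contains the i.i.d. law and is $\bar d$-complete. The sets $\mathcal O_k$ from Lemma 3.4, for the $f$ and $c$ of Step 5.5, are $\bar d$-open in $\mathcal B$. By Baire's theorem it suffices to show that they are $\bar d$-dense.

Let $P\in\mathcal B$ have entropy $h$, and form $X'$ as in Step 3.3, with the tilt of Step 5.4. By the first fact, the law of $X'$ lies in $\mathcal B$. It lies in $\mathcal O_k$ for large $n$.

Condition on $\Pi$ and the centers. Let $V$ be a finite union of cells, and suppose it meets $r$ cores. On $V$, the law of $X'$ has density at most $2^r$ with respect to the base law. It also has the same marginal as the base law on each cell. The base law is the product of these marginals, so the entropy of $X'$ on $V$ equals the sum of the cell entropies minus a relative entropy of at most $r\log2$. It is therefore at least $|V|h-r\log2$.

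It follows that $X'$ has entropy at least $h-(\log2)/|B(10n)|$. Its law tends weakly to $P$ as $m\to\infty$. By the third fact, it tends to $P$ in $\bar d$ as $m$ and $n$ tend to infinity. This proves the required density, and completes the proof of Theorem 1.2. ∎
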